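\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}
\title{On elementary equivalence of finitely generated module-finite rings and PI-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

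\begin{abstract}
We list all finitely generated rings elementarily equivalent to a finitely generated ring $R$, when $R$ is either an arbitrary module-finite algebra or a ring of matrices over a commutative ring. The additive group of $R$ need not be finitely generated. For every finitely generated associative PI-ring, either the same finite list is complete or there are continuum many such rings. Both cases occur.\\
{\bf MSC:} 03C60, 16R20\\
{\bf Keywords:} Ring, Elementary Equivalence, Polynomial Identity, First-order Rigidity
\end{abstract}

\section{Introduction}
A \emph{ring} is an abelian group with a biadditive product. It is a \emph{scalar ring} if it is commutative, associative and unital. A ring is \emph{module-finite} if it is an algebra over some scalar ring $A$ and is finitely generated as an $A$-module. For $A=\Z$ these are the \emph{FDZ-algebras}. A \emph{linear} ring is a subring of an associative module-finite ring, for instance a subring of $M_n(A)$. A \emph{PI-ring} is an associative ring satisfying a multilinear identity with a coefficient equal to $1$. Linear rings are PI-rings. Unless a group or a module is mentioned, ``finitely generated'' (f.g.) refers to generation as a ring.

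Miasnikov and Sohrabi~\cite{MS} characterized elementary equivalence of FDZ-algebras by the existence of certain embeddings of finite index. With Oger~\cite{MOS} they showed that it amounts to $R\times\Z_0\cong S\times\Z_0$, where $\Z_0$ is the group $\Z$ with zero product. Our aim is to remove the hypothesis on the additive group and to find out where this characterization stops being true.

Several related results are known. Aschenbrenner, Kh\'elif, Naziazeno and Scanlon~\cite{AKNS} proved that one sentence determines each f.g.\ scalar ring among f.g.\ rings; see~\cite{DFI} for other base rings. The same holds for f.g.\ commutative associative rings without unit~\cite{KMS} and for FDZ-algebras~\cite{Soh}, provided they are tame in the sense recalled below. Greenfeld~\cite{Gr} has studied first-order rigidity of PI-rings. We know that paper only indirectly, and claim no priority for the prime and semiprime cases treated in Section~\ref{semiprime:sec}.

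\subsection{Statements of the main results}
We use the language $\{+,-,\cdot,0\}$. For a ring $R$ let $\Ann(R)$ be its two-sided annihilator, let $R^2$ be the additive span of all products, and put
$$\Is(R^2)=\{x\in R: nx\in R^2\text{ for some }n\geq1\}.$$
Let $R$ be finitely generated. Then $V=R/\Is(R^2)$ is a free abelian group of finite rank. Let $L$ be the image of $\Ann(R)$ in $V$. If $L=0$, then $R$ is called \emph{tame}, and we put $e(R)=0$ and $R_1=R$. Otherwise let $e(R)$ be the largest integer $e$ with $L\subseteq eV$. Fix an epimorphism $\lambda:R\to\Z_0$ with $\lambda(\Ann(R))=e(R)\Z$, and put
$$R_k=\lambda^{-1}(k\Z)\qquad(k\geq1,\ \gcd(k,e(R))=1).$$

\begin{thm}\label{main:thm}
Let $R$ be a f.g.\ ring of one of the following kinds:
\begin{itemize}
\item[(a)] a module-finite ring;
\item[(b)] a linear ring;
\item[(c)] a Hopfian PI-ring which is finitely presented in some variety of rings.
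\end{itemize}
Then for an arbitrary f.g.\ ring $S$ the following are equivalent.
\begin{enumerate}
\item $R\equiv S$.
\item $S\cong R_k$ for some $k\geq1$ prime to $e(R)$.
\item $R\times\Z_0\cong S\times\Z_0$.
\end{enumerate}
\end{thm}

Case (a) contains all FDZ-algebras. By the \emph{genus} of $R$ we mean the set of isomorphism types of f.g.\ rings elementarily equivalent to $R$. The ring is \emph{rigid} if its genus has one element.

\begin{cor}\label{count:cor}
Let $R$ be as in Theorem~\ref{main:thm} and let $e=e(R)$. The genus of $R$ has at most $|(\Z/e\Z)^\times/\{\pm1\}|$ elements, and this bound is attained for every $e$. In particular $R$ is rigid if $e\in\{0,1,2,3,4,6\}$, and every f.g.\ linear ring with a unit is rigid.
\end{cor}

For PI-rings we have a result with no further hypothesis.

\begin{thm}\label{dich:thm}
Let $R$ be a f.g.\ PI-ring. Either conditions (1)--(3) of Theorem~\ref{main:thm} are equivalent for all f.g.\ rings $S$, or the genus of $R$ has cardinality $2^{\aleph_0}$. If $R$ is tame, then $R$ is rigid if and only if it is a prime model of its theory.
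\end{thm}

Finally, Theorem~\ref{main:thm} extends neither to all PI-rings nor to all subrings of module-finite rings.

\begin{thm}\label{ex:thm}
\begin{enumerate}
\item There is a f.g.\ unital PI-ring whose genus has cardinality $2^{\aleph_0}$. It has an ideal of order two with linear quotient.
\item There is a f.g.\ subring of a four-dimensional non-associative algebra over $\F_2(s,t)$ whose genus is countably infinite.
\end{enumerate}
\end{thm}

We do not know whether ``Hopfian'' can be omitted in case (c).

\subsection{Our approach}
Write $\gen{\bar b}$ for the subring generated by a tuple $\bar b$. The proofs rest on the following notion.

\begin{defn}
A \emph{generation formula} for a f.g.\ ring $R$ is a formula $\gamma(\bar x)$, true of some generating tuple of $R$, such that $S=\gen{\bar b}+\Ann(S)$ whenever $S\equiv R$ is finitely generated and $S\models\gamma(\bar b)$.
\end{defn}

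For module-finite rings such a formula comes from an interpretable ring of scalars, as in~\cite{MS}, together with~\cite{AKNS}. For PI-rings this method only reaches the quotient by the radical. The remaining obstruction to generation is a derivation into a finite simple bimodule. One formula excludes all nontrivial bimodules of bounded dimension over the left or the right field of scalars. These dimensions are unbounded in general, but Krull's principal ideal theorem shows that if there is an obstruction, then there is one of bounded dimension. Given a generation formula, the dichotomy follows from the perfect set theorem in a space of types. In cases (a) and (b) the genus is countable, so the first alternative holds.

\subsection{Organization of the paper}
Section~\ref{pre:sec} collects background and compares the rings $R_k$. Section~\ref{scalar:sec} treats module-finite rings and semiprime PI-rings. Section~\ref{PI:sec} constructs generation formulas for all f.g.\ PI-rings. Theorems~\ref{main:thm} and~\ref{dich:thm} and Corollary~\ref{count:cor} are proved in Section~\ref{char:sec}, and Theorem~\ref{ex:thm} in Section~\ref{ex:sec}.

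\section{Preliminaries}\label{pre:sec}

\subsection{Preliminaries on logic}
Our reference for model theory is~\cite{Ho}. If $R=\gen{\bar a}$, then parameters from $R$ can always be replaced by terms in $\bar a$.

The ideal $R^2$ has \emph{finite width} if its elements are sums of a bounded number of products. One formula then defines $S^2$ in all $S\equiv R$. Hence for each $n\geq1$ there is a formula $\varepsilon_n(\bar x)$ saying that $\bar x$ generates the group $S/(S^2+nS)$. Module-finite rings and f.g.\ associative rings have this property. Indeed, if $g_1,\dots,g_s$ are module generators, respectively ring generators, then
\begin{equation}\label{type:eq}
R^2=\sum_i Rg_i,\qquad \Ann(R)=\{x: xg_i=g_ix=0\text{ for all }i\}.
\end{equation}

A \emph{QFA formula} for a ring $R$ with generating tuple $\bar a$ is a formula $\chi(\bar x)$ true of $\bar a$ with the following property: if $S$ is a f.g.\ ring and $S\models\chi(\bar b)$, then $\bar a\mapsto\bar b$ extends to an isomorphism $R\to S$.

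\begin{thm}[\cite{AKNS}]\label{AKNS:thm}
Every f.g.\ scalar ring has a QFA formula for each generating tuple. Every infinite f.g.\ integral domain is bi-interpretable, with parameters, with arithmetic.
\end{thm}

We use the second statement as follows. Evaluate a recursively enumerable (r.e.) set of $s$-tuples of integer polynomials at generators of such a domain $A$. The resulting subset of $A^s$ is definable with parameters.

\subsection{PI-rings}
For an associative ring $R$ let $R^1=\Z\oplus R$ be its unital extension. The Jacobson radical $J(R)$ is defined by the formula $\forall y\exists z\,(xy+z=xyz)$. We need the following standard facts about a f.g.\ PI-ring $R$; see \cite[Chapter~13]{MR}, \cite{Ro} and \cite{Br}.
\begin{itemize}
\item[(P1)] $J(R)$ is nilpotent and is a finite intersection of prime ideals. The semiprime ideals of $R$ satisfy the ascending chain condition.
\item[(P2)] The primitive quotients of $R$ are matrix rings of bounded size over finite fields. The ring $R^1\otimes_\Z(R^1)^{\rm op}$ is again a f.g.\ PI-ring (Regev).
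\item[(P3)] Let $R$ be prime. Every nonzero ideal contains a nonzero central element, and inverting all nonzero central elements gives a central simple algebra $Q$ (Posner, Rowen). If $R$ is unital, the centre of $Q$ has a f.g.\ unital subring $A_0$ such that the trace ring $A_0R$ is a f.g.\ $A_0$-module and shares a nonzero ideal with $R$.
\item[(P4)] Let $R$ be unital and prime of PI-degree $n$, and let $M$ be a maximal ideal such that $R/M$ has PI-degree $n$. Then $R[z^{-1}]$ is an Azumaya algebra of rank $n^2$ for some central $z\notin M$ (Artin, Procesi).
\end{itemize}

\subsection{Some preliminary facts on algebras}
The first lemma is the argument of Artin and Tate. It is used in a similar way in~\cite{Soh}.

\begin{lem}\label{AT:lem}
Let $R$ be a f.g.\ subring of a module-finite $A$-algebra $E$.
\begin{enumerate}
\item If $R$ contains a faithful $A$-submodule of $E$, then $A$ is a f.g.\ ring.
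\item The genus of $R$ is at most countable.
\end{enumerate}
\end{lem}
\begin{proof}
Write $E=\sum_{i=1}^sAg_i$. Express the products $g_ig_j$ and the generators of $R$ through the $g_i$, and let $A_0$ be the scalar ring generated by the coefficients. Then $A_0$ is Noetherian, and $E_0=\sum A_0g_i$ is a ring containing $R$. A faithful $A$-submodule $W\subseteq R$ is a f.g.\ $A_0$-module. Hence so is $A\subseteq\End_{A_0}(W)$, which proves (1).

A f.g.\ ring $S\equiv R$ embeds in an ultrapower of $E$, and this ultrapower is module-finite. So $S$ also lies in a module-finite algebra over a f.g.\ scalar ring. By Hilbert's basis theorem there are countably many such algebras, and each has countably many f.g.\ subrings.
\end{proof}

Let $R$ be any f.g.\ ring, with $V$, $L$ and $e=e(R)$ as in the introduction. Call a subring $B$ \emph{full} if $B\supseteq\Is(R^2)$ and $B+\Ann(R)=R$. The full subrings are the preimages of the subgroups $W\leq V$ with $W+L=V$. Since $L\subseteq eV$, the index of a full subring is prime to $e$ when it is finite. The ring $R_k$ is full of index $k$.

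\begin{lem}\label{full:lem}
Let $n\geq2$ be a multiple of $|\Is(R^2)/R^2|$. A subring $B$ with $B+\Ann(R)=R$ and $B+R^2+nR=R$ is full, of finite index prime to $n$.
\end{lem}
\begin{proof}
We have $R^2=B^2\subseteq B$. So $R/B$ is an $n$-divisible f.g.\ abelian group. It is therefore finite of order prime to $n$, and the image of $\Is(R^2)$ in it is zero.
\end{proof}

\begin{prop}\label{twist:prop}
Let $R$ and $S$ be f.g.\ rings.
\begin{enumerate}
\item Two full subrings of $R$ of finite indices $k\equiv\pm k'\pmod{e}$ are isomorphic.
\item $S\times\Z_0\cong R\times\Z_0$ if and only if $S\cong R_k$ for some $k$ prime to $e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B,B'$ be full subrings with images $W,W'$ in $V$. Suppose that an isomorphism $g:W\to W'$ satisfies $g(w)\equiv w \pmod L$. Choose an additive section $s:L\to\Ann(R)$, and write $\bar x$ for the image of $x$ in $V$. The map $x\mapsto x+s(g(\bar x)-\bar x)$ is a ring homomorphism $B\to B'$ which fixes $\Is(R^2)$ and induces $g$. Thus
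\begin{equation}\label{lift:eq}
\text{$B\cong B'$ whenever $W$ and $W'$ have bases congruent modulo $L$.}
\end{equation}

Choose a basis $v_1,\dots,v_n$ of $V$ with $L=\bigoplus e_i\Z v_i$ and $e=e_1\mid\dots\mid e_n$, zeros being allowed. Let $g_i$ be the image of $v_i$ in $G=V/L$. We use the following classical fact (compare~\cite{DG}): if a free abelian group of rank $n\geq1$ maps onto $G$, then it has a basis mapping to $(k_0g_1,g_2,\dots,g_n)$ for some $k_0\geq1$ prime to $e$. This is clear for $n=1$. For $n\geq2$, elementary operations give a basis whose images have last coordinates $0,\dots,0,1$ in $\Z/e_n\Z$. Since $e_nG=0$, the first $n-1$ images generate $\sum_{i<n}\Z g_i$. So we can make the last image equal to $g_n$ and use induction.

(1) We may assume $n\geq1$. The image of the first subring has a basis congruent to $(k_0v_1,v_2,\dots,v_n)$ modulo $L$. Taking determinants gives $k_0\equiv\pm k\pmod e$. As $ev_1\in L$, after a change of sign we may take $k_0=k$. The same applies to the second subring, and \eqref{lift:eq} finishes the proof.

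(2) Put $R'=R\times\Z_0$. Then $e(R')=1$, so $R_k\times\Z_0\cong R'$ by (1). Conversely, an isomorphism $S\times\Z_0\cong R'$ identifies $S$ with a full subring of $R'$ whose image in $V\oplus\Z$ has rank $n$. Now $(V\oplus\Z)/(L\oplus\Z)=G$. Hence this image has a basis congruent modulo $L\oplus\Z$ to a basis of the image of some $R_k\times0$. (For $n=0$ both bases are empty.) Apply \eqref{lift:eq} in $R'$.
\end{proof}

\section{Module-finite rings and semiprime PI-rings}\label{scalar:sec}

\subsection{The ring of scalars}
\begin{lem}\label{two:lem}
Let $E$ be a module-finite algebra over a f.g.\ scalar ring $A$. Every finite tuple in the two-sorted structure $(A,E)$ satisfies a formula $\chi$ with the following property. If $E'$ is a module-finite algebra over a f.g.\ scalar ring $A'$, then each realization of $\chi$ in $(A',E')$ is the image of the given tuple under an isomorphism $(A,E)\to(A',E')$.
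\end{lem}
\begin{proof}
Extra entries can be quantified away. So assume that the tuple contains ring generators $\bar c$ of $A$ and module generators $\bar g$ of $E$. It then generates the scalar ring $A\oplus E$ in which $E$ is given square zero. Translate a QFA formula of this ring into the two-sorted language. Add equations $g_ig_j=\sum_kp_{ijk}(\bar c)g_k$ describing the product of $E$.

A realization gives an isomorphism $A\oplus E\to A'\oplus E'$. It maps $A$ into $A'$ and $E$ into $E'$, hence onto them. By the added equations it respects the products of $E$ and $E'$.
\end{proof}

\begin{prop}\label{scalar:prop}
Let $R=\gen{\bar a}$.
\begin{enumerate}
\item If $R$ is module-finite, then it has a generation formula.
\item If $R$ is associative, then $\bar a$ satisfies a formula $\beta(\bar x)$ such that $S=\gen{\bar b}+S^2+\Ann(S)$ whenever $S\equiv R$ is finitely generated and $S\models\beta(\bar b)$.
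\end{enumerate}
\end{prop}
\begin{proof}
We use a variant of the ring of scalars of \cite{My,GMO}. Put $\hat R=R/\Ann(R)$. The product induces a map $\hat R\times\hat R\to R$. Call an additive endomorphism $\tau$ of $\hat R$ \emph{symmetric} if $\tau(x)y=x\tau(y)$ in $R$ for all $x,y$. Let $A(R)$ consist of the symmetric $\alpha$ which commute with all symmetric endomorphisms and satisfy $\alpha(xy)=\alpha(x)y$ in $\hat R$. It is a scalar ring, and $\hat R$ is an $A(R)$-algebra.

With the $g_i$ from \eqref{type:eq}, a symmetric $\tau$ satisfies
$$\tau(x)=y\iff yg_i=x\tau(g_i)\text{ and }g_iy=\tau(g_i)x\text{ for all }i.$$
So the symmetric endomorphisms form a definable family. Hence $(A(R),\hat R)$ is interpretable without parameters, uniformly in the models of $\Th(R)$.

Suppose that $R$ is an algebra over a scalar ring $A_0$. For $a\in A_0$ and symmetric $\tau$ we have $\tau(ax)y=(ax)\tau(y)=(a\tau(x))y$, and similarly on the other side. Thus $\tau(ax)=a\tau(x)$, and $A_0$ acts on $\hat R$ through $A(R)$.

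Put $E=\hat R$ in case (1). In case (2) put $E=\hat R/\hat R^2$, which is a f.g.\ abelian group. Let $A$ be the image of $A(R)$ in $\End(E)$. In both cases $E$ is a faithful module-finite $A$-algebra. The same is true of the pair $(A',E')$ obtained from a f.g.\ ring $S\equiv R$. By Lemma~\ref{AT:lem}, $A$ and $A'$ are finitely generated. Now apply Lemma~\ref{two:lem} to the image of $\bar a$, which generates the ring $E$.
\end{proof}

\subsection{The case of semiprime PI-rings}\label{semiprime:sec}
\begin{lem}\label{prime:lem}
Let $R=\gen{\bar a}$ be a prime PI-ring. Then $R$ has a QFA formula for $\bar a$, and the set of terms vanishing at $\bar a$ is r.e. Moreover, the values at $\bar a$ of any r.e.\ set of terms form a subset of $R$ definable with parameters.
\end{lem}
\begin{proof}
We may assume that $R$ is infinite. Let $Z$ be its centre, let $K=\Frac Z$, and let $Q=KR$. Both $Q$ and $K$ are interpretable in $R$ by fractions. Apply (P3) to the prime ring $R'=R+\Z1\subseteq Q$ to obtain $A_0\subseteq K$. Since $Z$ lies in the f.g.\ $A_0$-module $A_0R'$, it is integral over $A_0$, and $K$ is finite over $\Frac A_0$.

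Let $A$ be the integral closure of $A_0$ in $K$. By finiteness of normalization for f.g.\ domains, $A$ is a f.g.\ $A_0$-module. Hence $zA\subseteq A_0R'$ for some nonzero $z\in Z$. Multiply $z$ by a nonzero central element of the common ideal in (P3), and by a nonzero element of $Z$. This gives a nonzero $c\in Z$ with $cA\subseteq R$.

Let $m\geq1$ exceed $v(c)$ for all valuations $v$ attached to height one primes of the normal Noetherian domain $A$. Then
$$A=\{q\in K: cq^m\in R\}.$$
Indeed, if $cq^m\in R\cap K=Z\subseteq A$, then $mv(q)>-m$ for all $v$, so $q\in A$. Therefore $A$, the module-finite $A$-algebra $E=AR'$ and the inclusion $R\subseteq E$ are interpretable in $R$ with parameters $\bar a$.

The ring $A$ and the module $E$ are finitely presented, so the relations of $\bar a$ are r.e. From a term $t$ one can compute an expression of $t(\bar a)$ through module generators of $E$, with coefficients polynomial in generators of $A$. By Theorem~\ref{AKNS:thm}, the values of an r.e.\ set of terms are definable with parameters in $(A,E)$, and hence in $R$. In particular some formula $\psi(y,\bar p)$ defines $R$ in $(A,E)$.

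Let $\chi(\bar x)$ say the following about a ring $S$.
\begin{itemize}
\item With parameters $\bar x$, the formulas above interpret a scalar ring $A'$, an $A'$-algebra $E'$ spanned by as many elements as $E$, and an embedding $S\subseteq E'$.
\item $S$ contains a faithful cyclic $A'$-submodule of $E'$.
\item For some $\bar p'$, the tuple $(\bar x,\bar p')$ satisfies the formula of Lemma~\ref{two:lem} for $(\bar a,\bar p)$, and $\psi(y,\bar p')$ defines $S$.
\end{itemize}
Then $R\models\chi(\bar a)$. If $S$ is finitely generated and $S\models\chi(\bar b)$, then $A'$ is finitely generated by Lemma~\ref{AT:lem}. The isomorphism given by Lemma~\ref{two:lem} takes $\bar a$ to $\bar b$ and $R$ onto $S$.
\end{proof}

\begin{prop}\label{semiprime:prop}
A f.g.\ semiprime PI-ring has a QFA formula for each generating tuple.
\end{prop}
\begin{proof}
Let $P_1,\dots,P_s$ be the minimal primes of $R=\gen{\bar a}$. Choose $g_i\notin P_i$ lying in all the other $P_j$. Then $P_i=\{x:xRg_i=0\}$ is definable over $\bar a$. Put $I_1=R$ and $I_{i+1}=I_i\cap P_i$. By Lemma~\ref{prime:lem} the terms with value in $I_i$ form an r.e.\ set. By the same lemma, the image of $I_i$ in $R/P_i$ is defined there by a formula $\psi_i(y,\bar a)$.

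Let $\chi(\bar x)$ say that the corresponding sets $P_i'$ are ideals with zero intersection, that $\bar x$ satisfies the QFA formula of $R/P_i$ modulo $P_i'$, and that $\psi_i(y,\bar x)$ defines the image of $I_i'=\bigcap_{j<i}P_j'$ modulo $P_i'$. Suppose that $S$ is finitely generated and $S\models\chi(\bar b)$. Then $t(\bar a)\in P_i$ if and only if $t(\bar b)\in P_i'$, for every term $t$. So $\bar a\mapsto\bar b$ defines an embedding $\phi$. The last condition gives $I_i'=\phi(I_i)+I_{i+1}'$. Since $I'_{s+1}=0$, the map $\phi$ is onto.
\end{proof}

\section{Generation formulas for PI-rings}\label{PI:sec}
In this section we prove the main technical result.

\begin{thm}\label{gen:thm}
Every f.g.\ PI-ring has a generation formula.
\end{thm}

Fix a PI-ring $R=\gen{a_1,\dots,a_d}$ and put $\bar R=R/J(R)$. Throughout the section $S$ is a f.g.\ ring with $S\equiv R$, possibly $R$ itself. By Proposition~\ref{semiprime:prop}, $\bar a$ satisfies a formula $\chi(\bar x)$ such that, whenever $S\models\chi(\bar b)$, the map $\bar a\mapsto\bar b$ induces an isomorphism $\bar R\to S/J(S)$.

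\subsection{Derivations into finite bimodules}
An $S$-bimodule $T$ is a module over $S^1\otimes(S^1)^{\rm op}$. It is \emph{trivial} if $ST=TS=0$. A \emph{derivation} is an additive map $\delta:S\to T$ with $\delta(xy)=x\delta(y)+\delta(x)y$.

Let $T$ be simple. By (P2) it is finite. The rings of left and of right operators induced on $T$ by $S^1$ are finite and prime, hence simple. In particular $J(S)$ acts as zero. Let $F_1$ and $F_2$ be the centres of these two rings, and put
$$h(T)=\min(\dim_{F_1}T,\dim_{F_2}T).$$

\begin{lem}\label{der:lem}
Let $B$ be a proper subring of $S$ with $B+J(S)=S$. Then some nonzero derivation from $S$ into a simple bimodule vanishes on $B$.
\end{lem}
\begin{proof}
Since $S$ is finitely generated, Zorn's lemma gives an ideal $I\subseteq J(S)$ which is maximal subject to $B+I\neq S$. We may factor it out. Let $T$ be the last nonzero power of $J(S)$. It is killed by $J(S)$ on both sides, so $B\cap T$ is an ideal of $S=B+J(S)$. By maximality $B\cap T=0$, and $B+T'=S$ for each nonzero ideal $T'\subseteq T$. Thus $S=B\oplus T$ and $T$ is a simple bimodule. As $T^2=0$, the projection $S\to T$ is a derivation.
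\end{proof}

\subsection{Excluding bimodules of bounded dimension}
Let $\mathcal F$ be the free associative ring without unit on $x_1,\dots,x_d$, and put
$$\mathcal N=\{t\in\mathcal F:t(\bar a)\in J(R)\}.$$
Fix $m\geq1$. Let $\bar Y=(Y_1,\dots,Y_d)$ be generic $m\times m$ matrices, and let $\mathcal O$ be the polynomial ring over $\Z$ in their entries. Since $\mathcal O$ is Noetherian, there are $t_1,\dots,t_s\in\mathcal N$ with
\begin{equation}\label{noeth:eq}
t(\bar Y)\in\sum_j\mathcal O\,t_j(\bar Y)\qquad\text{for all }t\in\mathcal N.
\end{equation}
Consider $\bar b\in S^d$, elements $u_2,\dots,u_m\in S$, and matrices $c_i=(c_{ilk})_{l,k}\in M_m(S)$ for $1\leq i\leq d$. Put $u_1=1\in S^1$ and
$$D_{il}(w)=u_lb_iw-\sum_ku_kwc_{ilk},$$
$$H=\sum_{i,l}D_{il}(S)+\sum_{k,q}u_kqS+\sum_jt_j(\bar b)S,$$
where $q$ runs over the commutators $cc'-c'c$ of pairs of the elements $c_{ilk}$. The group $H$ is a finite sum of images of additive maps given by terms, so it is uniformly definable from these data. Let $\sigma_m(\bar b)$ be the conjunction of the formula
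\begin{center}
``for all $\bar u$, $\bar c$, all $y\in J(S)$ and all $w\in S$, we have $yw\in H$''
\end{center}
and of the formula constructed in the same way for the opposite rings.

\begin{lem}\label{sigma:lem}
Let $S\models\chi(\bar b)$ and $B=\gen{\bar b}$.
\begin{enumerate}
\item If $S=B+\Ann(S)$, then $S\models\sigma_m(\bar b)$ for all $m$.
\item Let $S\models\sigma_m(\bar b)$, and let $T$ be a nontrivial simple bimodule with $h(T)^2\leq m$. Then every derivation $\delta:S\to T$ vanishing on $B$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By symmetry it suffices to check the first conjunct. Induction on the length of monomials, using the maps $D_{il}$, gives
\begin{equation}\label{move:eq}
u_l\,t(\bar b)\,w\equiv\sum_ku_k\,w\,t(\bar c)_{lk}\pmod H\qquad(t\in\mathcal F,\ w\in S).
\end{equation}
Take $l=1$ and $w\in qS^1$, where $q$ is one of the commutators. The right side lies in $H$. Hence $BqS^1\subseteq H$, and so $SqS^1\subseteq H$.

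Let $t\in\mathcal N$. Modulo the ideal generated by all the $q$, the elements $c_{ilk}$ commute. So by \eqref{noeth:eq} there are $g_j\in S^1$ with $t(\bar c)\equiv\sum_jg_jt_j(\bar c)$ modulo this ideal. Using \eqref{move:eq} twice we get
$$t(\bar b)w\equiv\sum_{j,k}u_k\,wg_j\,t_j(\bar c)_{1k}\equiv\sum_jt_j(\bar b)\,wg_j\equiv0\pmod H.$$
Finally $\Ann(S)\subseteq J(S)$, so by $\chi$ every element of $J(S)$ lies in $t(\bar b)+\Ann(S)$ for some $t\in\mathcal N$.

(2) If $S$ acts as zero on one side of $T$, then the corresponding field $F_i$ is the prime field. So the minimum defining $h(T)$ is attained on a side where the action is nonzero. By symmetry let this be the right side. Since $S=B+J(S)$, the ring $B$ then maps onto the whole simple ring of right operators.

The $F_2$-span of the left operators lies in $\End_{F_2}(T)$ and has dimension at most $m$. Choose $u_2,\dots,u_m\in B$ which span it together with $1$. There are then $c_{ilk}\in B$, acting on the right as scalars from $F_2$, such that
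$$u_lb_iv=\sum_ku_kvc_{ilk}\qquad(v\in T).$$
The image of $B$ in the product of the two operator rings is a subdirect product of at most two finite simple unital rings. Hence its centre maps onto $F_2$, and we may choose the $c_{ilk}$ central in this image. Then $qT=0$ for all the commutators $q$. Also $t_j(\bar b)T=0$, because $t_j(\bar b)\in J(S)$.

The derivation $\delta$ is a homomorphism of $B$-bimodules, so these relations give $\delta(H)=0$. For $y\in J(S)$ and $w\in S$ we obtain $0=\delta(yw)=\delta(y)w$. Some $w$ acts on the right as the identity. Thus $\delta$ vanishes on $J(S)$, and so on $S$.
\end{proof}

\subsection{Bounding the dimension of an obstruction}
Put $\Lambda=\bar R^1\otimes(\bar R^1)^{\rm op}$. Let $X$ be the set of its maximal ideals, with the Zariski topology. By (P1) and (P2) this space is Noetherian. For $M\in X$ we have $\Lambda/M\cong M_n(k(M))$ with $k(M)$ a finite field. Let $T_M$ be the corresponding simple bimodule. The value of $n$ partitions $X$ into finitely many subspaces $X_n$.

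Let $Y$ be an irreducible closed subset of $X_n$. The intersection $\p$ of its members is prime, and $\Lambda/\p$ has PI-degree $n$. Let $\Gamma=(\Lambda/\p)[z^{-1}]$ be as in (P4). Its centre $C$ is a f.g.\ domain by Lemma~\ref{AT:lem}. The ideals of $\Gamma$ correspond to those of $C$. Moreover $\Lambda$ maps onto each finite quotient of $\Gamma$, since $z$ has finite order there. Hence $\Max C$ is homeomorphic to an open subset of $Y$, with $\Gamma/\m\Gamma=\Lambda/M$ at corresponding points. We call this subset a \emph{chart}. Finitely many charts cover $Y$.

For a f.g.\ $\Lambda$-module $\Omega$ put
$$r_\Omega(M)=\dim_{k(M)}\Omega/M\Omega.$$
This function is bounded. On a chart it is the fibre dimension of the f.g.\ $C$-module $\Gamma\otimes_\Lambda\Omega$. Covering the components of $X_n$ by charts, we see that the sets $\{M\in X_n:r_\Omega(M)\geq j\}$ are closed in $X_n$.

\begin{lem}\label{chart:lem}
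An infinite chart in $X_n$ contains infinitely many points $M$ with $h(T_M)\leq n$. On a chart with $\dim C\leq1$ the function $h(T_M)$ is bounded.
\end{lem}
\begin{proof}
We may assume that the chart is infinite. If $C$ has characteristic zero, put $D=\Z$. Suppose that it has characteristic $p$. The images of the two tensor factors in $\Lambda/\p$ commute and generate it, so they are prime and one of them is infinite. The centre of that one is not a field, since otherwise it would be simple by (P3) and finite by (P2). So this centre contains an element $g$ transcendental over $\F_p$. Put $D=\F_p[g]\subseteq C$.

In both cases the image of $D$ in $k(M)$ lies in $F_1$ or in $F_2$. Therefore
$$h(T_M)\leq n\,[C/\m:D/(\m\cap D)].$$
If $\dim C=1$, then $C$ becomes a f.g.\ $D$-module after inverting one nonzero element of $D$. This removes only finitely many points, so the degrees on the right are bounded.

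In general, the Nullstellensatz gives a $D$-homomorphism from $C$ to a finite extension $K$ of $\Frac D$. Its image is integral at almost all primes of the global field $K$. Infinitely many primes of $K$ have residue degree one over $D$: apply Chebotarev's theorem to the separable part of the extension, and note that a purely inseparable extension does not change finite residue fields. These primes give the required points.
\end{proof}

\begin{prop}\label{krull:prop}
Let $\Omega$ and $\Omega'$ be f.g.\ $\Lambda$-modules with $r_\Omega=r_{\Omega'}$. There is an integer $h_0$ with the following property. Let $\alpha$ be an automorphism of $\Lambda$, let $f:\Omega'\to\Omega$ be $\alpha$-semilinear, and put
$$Z=\{M\in X:r_{\coker f}(M)>0\}.$$
If $Z$ is infinite, then $h(T_M)\leq h_0$ for infinitely many $M\in Z$. If $Z$ is finite, then $h(T_M)\leq h_0$ for all $M\in Z$.
\end{prop}
\begin{proof}
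Write $r=r_\Omega$ and $X_{n,j}=\{M\in X_n:r(M)\geq j\}$. Only finitely many of these sets are nonempty. Cover each of their irreducible components by finitely many charts. By Lemma~\ref{chart:lem} we can choose $h_0$ which bounds $h(T_M)$ on those of these charts that have dimension at most one, and which bounds all $n$ with $X_n\neq\emptyset$.

If $Z$ is infinite, then some $Z\cap X_n$ has an infinite irreducible component. Apply Lemma~\ref{chart:lem} to an infinite chart of it.

Now let $Z$ be finite. The map $f$ induces semilinear maps $\Omega'/\alpha^{-1}(M)\Omega'\to\Omega/M\Omega$, which are onto for $M\notin Z$. Hence $r(\alpha^{-1}M)\geq r(M)$ outside $Z$. Let $X'_{n,j}$ be the union of the infinite components of $X_{n,j}$; the other components are single points. Since $X'_{n,j}\setminus Z$ is dense in $X'_{n,j}$, the homeomorphism $\alpha^{-1}$ of $X_n$ maps $X'_{n,j}$ into $X_{n,j}$, and therefore into $X'_{n,j}$. By the descending chain condition on closed sets,
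\begin{equation}\label{inv:eq}
\alpha^{-1}(X'_{n,j})=X'_{n,j}.
\end{equation}
Let $M\in Z\cap X_n$. There are two cases.

Suppose that $j=r(\alpha^{-1}M)>r(M)$. Then $M\notin X'_{n,j}$. By \eqref{inv:eq}, $\alpha^{-1}M$ lies in the finite set $X_{n,j}\setminus X'_{n,j}$. Hence $|\Lambda/M|=|\Lambda/\alpha^{-1}M|$ is bounded independently of $\alpha$ and $f$. We enlarge $h_0$ to exceed this bound.

Suppose that $r(\alpha^{-1}M)\leq r(M)=j$. Take one of the chosen charts of $X_{n,j}$ containing $M$, with its data $\Gamma$, $C$, $\m$, and put $P=\Gamma\otimes_\Lambda\Omega$. All closed fibres of $P$ have dimension at least $j$. As $C$ is a Jacobson domain, $P$ has generic rank at least $j$. By Nakayama's lemma $P_\m$ is generated by $j$ elements, so it is free of rank $j$ over $C_\m$.

The $\Gamma$-submodule of $P$ generated by $f(\Omega')$ is a quotient of $\Gamma\otimes_{\Lambda,\alpha}\Omega'$. The fibre of the latter at $\m$ has dimension $r(\alpha^{-1}M)\leq j$. Consequently $(\Gamma\otimes_\Lambda\coker f)_\m$ is the cokernel of a $j\times j$ matrix over $C_\m$. Since $Z$ is finite and contains $M$, this cokernel is supported exactly at $\m$. So $\m C_\m$ is a minimal prime over the determinant. By Krull's theorem $\m$ has height at most one. All maximal ideals of a f.g.\ domain have the same height, so $\dim C\leq1$ and $h(T_M)\leq h_0$.
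\end{proof}

\noindent\emph{Proof of Theorem~\ref{gen:thm}.}
View $\Lambda^d$ as an $\mathcal F$-bimodule through $\bar a$. Let $\partial:\mathcal F\to\Lambda^d$ be the derivation taking the $x_i$ to the standard basis. For a set $\Sigma\subseteq\mathcal F$ of relations of $\bar a$ put
$$\Omega_\Sigma=\Lambda^d\Big/\sum_{t\in\Sigma}\Lambda\,\partial t.$$
Let $\Omega$ be the module given by all relations. Then $\partial$ induces a derivation $\partial:R\to\Omega$, which identifies $\Hom_\Lambda(\Omega,T)$ with the derivations $R\to T$ for every $\Lambda$-module $T$.

As the finite set $\Sigma$ grows, the finitely many closed sets $\{M\in X_n:r_{\Omega_\Sigma}(M)\geq j\}$ decrease, so they stabilize. For each fixed $M$, the value $r_{\Omega_\Sigma}(M)$ is eventually $r_\Omega(M)$. Hence we can fix a finite $\Sigma$ with $r_{\Omega_\Sigma}=r_\Omega$. Take $h_0$ from Proposition~\ref{krull:prop} for $\Omega'=\Omega_\Sigma$, take $\beta$ from Proposition~\ref{scalar:prop}, and put
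$$\gamma=\chi\wedge\beta\wedge\varepsilon_2\wedge\sigma_{h_0^2}\wedge\bigwedge_{t\in\Sigma}t(\bar x)=0.$$
By Lemma~\ref{sigma:lem}(1), $R\models\gamma(\bar a)$.

First consider a realization $\bar b$ of $\gamma$ in $R$ itself, and let $B=\gen{\bar b}$. By $\chi$, the map $\bar a\mapsto\bar b$ induces an automorphism $\alpha$ of $\Lambda$. The $\alpha$-semilinear map $\Lambda^d\to\Omega$ with $\partial x_i\mapsto\partial b_i$ takes $\partial t$ to $\partial(t(\bar b))$. So it induces $f:\Omega_\Sigma\to\Omega$. The corresponding set $Z$ consists of those $M$ for which some nonzero derivation $R\to T_M$ vanishes on $B$.

By Lemma~\ref{sigma:lem}(2), $T_M$ is trivial whenever $M\in Z$ and $h(T_M)\leq h_0$. A trivial simple bimodule is $\Z/p\Z$, and a derivation into it is an additive map killing $R^2$. The group $R/(B+R^2)$ is finite by $\varepsilon_2$, so only finitely many $M\in Z$ have trivial $T_M$. By Proposition~\ref{krull:prop}, $Z$ is finite, and then $T_M$ is trivial for all $M\in Z$. If the subring $B+\Ann(R)$ were proper, the derivation given by Lemma~\ref{der:lem} would therefore vanish on $B+\Ann(R)+R^2$. This contradicts $\beta$. Hence $R=B+\Ann(R)$.

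By Lemma~\ref{sigma:lem}(1) it follows that $R\models\forall\bar x\,(\gamma\to\sigma_m)$ for \emph{every} $m$. Now let $S\models\gamma(\bar b)$. Since $S\equiv R$, the tuple $\bar b$ satisfies all the $\sigma_m$. Let $\delta$ be a derivation from $S$ into a simple bimodule $T$ which vanishes on $\gen{\bar b}+\Ann(S)$. Then $\delta=0$, by Lemma~\ref{sigma:lem}(2) if $T$ is nontrivial and by $\beta$ if $T$ is trivial. By Lemma~\ref{der:lem}, $S=\gen{\bar b}+\Ann(S)$.\qed

\section{The characterization theorem and its converse}\label{char:sec}
We begin with the converse, which holds for all f.g.\ rings and is needed for the other direction. The next lemma follows Oger's method for groups~\cite{Og}; see also~\cite{MOS}.

\begin{lem}\label{elem:lem}
For every f.g.\ ring $S$ and every formula $\theta(\bar x)$ there is $n\geq1$ with the following property. If $C$ is a full subring of finite index prime to $n$ and $\bar c$ is a tuple in $C$, then $C\models\theta(\bar c)$ if and only if $S\models\theta(\bar c)$.
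\end{lem}
\begin{proof}
Otherwise choose counterexamples $(C_j,\bar c_j)$ whose indices $k_j$ are prime to $j!$. Take ultraproducts $(C^*,\bar c)$, $S^*$ and $\Z^*$ over a non-principal ultrafilter on $\N$. It suffices to find an isomorphism $C^*\to S^*$ fixing $\bar c$.

The group $K=C^*\cap\Ann(S^*)$ is an ultraproduct, so it is $\aleph_1$-saturated and hence pure-injective. The quotient $\Ann(S^*)/K\cong S^*/C^*$ is a $\Q$-vector space. Thus $K$ has a complement $D$ in $\Ann(S^*)$. So $S^*=C^*\times D$, where $D$ is a $\Q$-space of dimension at most $2^{\aleph_0}$ with zero product.

Since $C_j\neq S$, the ring $S$ is not tame. Choose a homomorphism $\lambda:S\to\Z_0$ and $z\in\Ann(S)$ with $\lambda(z)\neq0$. Let $k^*\in\Z^*$ be the class of $(k_j)$, and put $\Delta=\bigcap_{m\geq1}m\Z^*$. Then $\Delta k^*z\subseteq K$ is a $\Q$-space of dimension $2^{\aleph_0}$ on which $\lambda^*$ is injective. The group $H=(C^*)^2+\sum_i\Z c_i$ has f.g.\ image under $\lambda^*$. Hence some subspace $D'\subseteq\Delta k^*z$ of finite codimension meets $H$ trivially. Being divisible, $D'$ has an additive complement $C'\supseteq H$ in $C^*$. Now $C^*=C'\times D'$ and $S^*=C'\times D'\times D$ as rings. Since $D'\cong D'\times D$ and $\bar c$ lies in $C'$, we are done.
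\end{proof}

\begin{cor}\label{conv:cor}
A f.g.\ ring $S$ is elementarily equivalent to each of its full subrings of finite index.
\end{cor}
\begin{proof}
Let $k$ be the index. Given a sentence, take $n$ from Lemma~\ref{elem:lem}. Choose $k'\geq1$ prime to $n$ with $k'\equiv k\pmod{e(S)}$. By Proposition~\ref{twist:prop} the subring is isomorphic to $S_{k'}$, which agrees with $S$ on the sentence.
\end{proof}

Together with Proposition~\ref{twist:prop}, this proves $(3)\Leftrightarrow(2)\Rightarrow(1)$ of Theorem~\ref{main:thm} for all f.g.\ rings. The remaining implication uses a topological argument; see~\cite{Os} for related arguments with marked groups.

\begin{thm}\label{abs:thm}
Let $R$ be a f.g.\ ring with a generation formula $\gamma$, and let $R^2$ have finite width. If the genus of $R$ has fewer than $2^{\aleph_0}$ elements, then $S\times\Z_0\cong R\times\Z_0$ for every f.g.\ ring $S\equiv R$.
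\end{thm}
\begin{proof}
Let $\mathcal T$ be the set of complete types over $\Th(R)$ which contain $\gamma$ and are realized by a generating tuple of a model. By the Tarski--Vaught test, a type $p\ni\gamma$ lies in $\mathcal T$ if and only if for each formula $\exists y\,\psi(\bar x,y)$ in $p$ there is a term $t$ with $\psi(\bar x,t(\bar x))\in p$. So $\mathcal T$ is a nonempty $G_\delta$ subset of the Stone space, hence a Polish space. Each model contributes countably many points, so $|\mathcal T|<2^{\aleph_0}$. Therefore $\mathcal T$ has an isolated point. Let it be the type of a generating tuple of a model $B$, and let it be isolated in $\mathcal T$ by a formula $\theta$ implying $\gamma$.

Let $S\equiv R$ be finitely generated. Choose $n$ suitable for both Lemma~\ref{full:lem} and Lemma~\ref{elem:lem}, applied to $S$ and $\theta$. The formula $\theta\wedge\varepsilon_n$ is realized in $B$, so it is realized by a tuple $\bar c$ in $S$. By $\gamma$ and Lemma~\ref{full:lem}, the subring $C=\gen{\bar c}$ is full of finite index prime to $n$. Hence $C\models\theta(\bar c)$, and $C\equiv R$ by Corollary~\ref{conv:cor}. The type of $\bar c$ in $C$ is thus our isolated point, so $C\cong B$. By Proposition~\ref{twist:prop}, $S\times\Z_0\cong B\times\Z_0$. This holds also for $S=R$, and the theorem follows.
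\end{proof}

\noindent\emph{Proof of Theorem~\ref{dich:thm}.}
The dichotomy follows from Theorems~\ref{gen:thm} and~\ref{abs:thm}. Let $R$ be tame, so that its only full subring is $R$.

Suppose that $R$ is rigid, and take $S=R$ in the preceding proof. Every realization of $\theta\wedge\varepsilon_n$ in $R$ generates $R$, so all realizations have the same type. Thus a generating tuple has a principal type. It follows that $R$ is atomic, and hence a prime model.

Conversely, suppose that $R$ is a prime model. Embed it elementarily in a f.g.\ ring $S\equiv R$. A generating tuple of $R$ then satisfies $\gamma$ and all the $\varepsilon_n$ in $S$. So $R$ is full of finite index in $S$. By Proposition~\ref{twist:prop}, $S\times\Z_0\cong R\times\Z_0$, and hence $S\cong R_1=R$.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main:thm}.}
It remains to prove $(1)\Rightarrow(3)$. In all three cases $R^2$ has finite width. By Proposition~\ref{scalar:prop} or Theorem~\ref{gen:thm} there is a generation formula $\gamma$, true of a generating tuple $\bar a$. In cases (a) and (b) the genus is countable by Lemma~\ref{AT:lem}, so Theorem~\ref{abs:thm} applies.

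In case (c) choose $n$ suitable for Lemma~\ref{full:lem} in both $R$ and $S$. Let $\theta$ be the conjunction of $\gamma$, $\varepsilon_n$ and finitely many relations on $\bar a$ which define $R$ in the given variety. This variety also contains $S$. So each realization of $\theta$ in $R$ or $S$ gives a homomorphism from $R$ onto a full subring of finite index.

Consider such an endomorphism $\phi$ of $R$, with image of index $k$. It preserves $\Ann(R)$. It acts injectively on $V$, and therefore maps $\Is(R^2)$ onto itself. So $\phi^j(R)$ is full of index $k^j$. Take $j\geq1$ with $k^j\equiv1\pmod{e(R)}$. Then $\phi^j(R)\cong R$ by Proposition~\ref{twist:prop}. As $R$ is Hopfian, $\phi$ is injective.

Thus $R\models\forall\bar x\,(\theta\to t(\bar x)\neq0)$ whenever $t(\bar a)\neq0$. The same sentences hold in $S$. So a realization of $\theta$ in $S$ generates a copy of $R$ which is full of finite index, and Proposition~\ref{twist:prop} gives (3).\qed

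\medskip
\noindent\emph{Proof of Corollary~\ref{count:cor}.}
The bound follows from Theorem~\ref{main:thm} and Proposition~\ref{twist:prop}(1). A unital ring has zero annihilator, so $e=0$ for it. Sharpness is clear for $e\leq1$. For $e\geq2$ take the Lie ring $R=\Z v\oplus(\Z/e\Z)w$ with $[v,w]=w$. Its annihilator is $e\Z v$, so $e(R)=e$. The two generators of $R_k/R_k^2\cong\Z$ act on $R_k^2\cong\Z/e\Z$ as $\pm k$. Hence $R_k$ determines $\pm k$ modulo $e$.\qed

\section{Limits of the characterization theorem}\label{ex:sec}

\noindent\emph{Proof of Theorem~\ref{ex:thm}(1).}
The example is a ring analogue of the central extensions of $\Z^2\wr\Z$ found by Kharlampovich, Miasnikov and Osin~\cite{KMO}. Put $K=\F_2[t,t^{-1}]$ and
$$U=\begin{pmatrix}\F_2&K&K\\0&K&K\\0&0&\F_2\end{pmatrix}.$$
This ring is generated by its matrix units and $t^{\pm1}E_{22}$. For $I\subseteq\Z$ let $\mu_I:K\to\F_2$ be the linear map with $\mu_I(t^i)=1$ exactly when $i\in I$. Then $(\ker\mu_I)E_{13}$ is an ideal. Let $U_I$ be the quotient, a f.g.\ unital PI-ring. For $I\neq\emptyset$ its upper right corner is an ideal of order two. The quotient by this ideal is linear, since it lies in the algebra of upper triangular matrices over $K$ modulo $KE_{13}$.

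Conjugation by $\mathrm{diag}(t,1,1)$ gives $U_I\cong U_{I+1}$. Whether a given term in the generators vanishes in $U_I$ depends on finitely many coordinates of $I\in2^\Z$. So for each sentence, the set of $I$ for which it holds in $U_I$ is Borel and shift-invariant. The Bernoulli shift is ergodic and there are countably many sentences. Hence the rings $U_I$ have the same theory for all $I$ in a Borel set of measure one, which has cardinality $2^{\aleph_0}$.

The ring $U_I$ with its marked generators determines $I$, since $t^iE_{13}\neq0$ exactly when $i\in I$. A countable ring has only countably many generating tuples. So these rings fall into $2^{\aleph_0}$ isomorphism types.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{ex:thm}(2).}
Take the $\F_2(s,t)$-algebra with basis $x,u,v,w$ in which the only nonzero products of basis elements are
$$xu=su,\qquad xv=tv,\qquad uv=w.$$
Let
$$R=\gen{x,u,v}=\F_2x\oplus\F_2[s]u\oplus\F_2[t]v\oplus\F_2[s,t]w.$$
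The $w$-coordinate of a sum of $m$ products has rank at most $m$ as a tensor in $\F_2[s]\otimes\F_2[t]$. In an ultrapower $R^*$ over a non-principal ultrafilter on $\N$, consider for $i\in\N$ the class $w_i$ of the sequence
$$j\mapsto\sum_{l=0}^{j-1}(st)^{ij+l}w.$$
A nonempty sum of distinct $w_i$ has rank at least $j$ in its $j$th coordinate, so it does not lie in $(R^*)^2$. Thus the $w_i$ span an infinite-dimensional subspace of $\Ann(R^*)$ which meets $(R^*)^2$ trivially. Such a subspace is a direct factor of the ring $R^*$.

It follows that $R^*\cong R^*\times O\cong(R\times O)^*$ for every finite $\F_2$-space $O$ with zero product. Hence $R\equiv R\times O$. The quotient of $R\times O$ by its square has finite order $|R/R^2|\,|O|$, so these rings are pairwise non-isomorphic as $|O|$ varies. The genus of $R$ is therefore infinite, and it is countable by Lemma~\ref{AT:lem}.\qed

\end{document}
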